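\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\newcommand{\bx}{\mathbf{x}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\PS}{\mathrm{PS}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\Cmin}{\CS^{\min}}
\newcommand{\Wmax}{\SW^{\max}}
\newcommand{\Runi}{R_{\mathrm{uniform}}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Opt}{OptPrice}

\title{A Short Proof of the Limits of\\ Interval-Regulated Price Discrimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

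\begin{document}
\maketitle

\begin{abstract}
We revisit third-degree price discrimination when an intermediary must segment a
market so that the seller's optimal prices fall in a prescribed interval.
\citet*{MSX} proved that, whenever this can be done at all, the achievable pairs
of consumer and producer surplus form a right triangle. They reach its three
corners by three greedy constructions, each with its own analysis.

We give a short, self-contained proof of their theorem. Its one new ingredient is
an exchange lemma: if some optimally priced segments already earn the
uniform-pricing revenue, then they can absorb all remaining buyers with no change
in their prices or revenues. Dissolving the cheapest segments of a scheme in this
way cannot raise consumer surplus. This gives the welfare-minimizing corner, and
the other two corners follow from it in a paragraph each.
\end{abstract}

\setcounter{tocdepth}{2}
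\tableofcontents

\section{Introduction}

We consider a monopolist who sells a good, produced at no cost, to unit-demand
buyers. An intermediary who knows the buyers' values divides them into segments,
and the seller posts a revenue-maximizing price in each. \citet*{BBM} showed that
the intermediary can induce any outcome in which consumer surplus is nonnegative,
the seller earns at least the revenue of the best uniform price, and the two
together do not exceed the total value of the buyers.

\paragraph{Regulation via Price Intervals.}
\citet*{MSX} ask what survives when all posted prices must lie in an interval $F$.
In their \emph{passive intermediary} model the seller may still post any price, so
the segmentation itself has to make a price in $F$ optimal in every segment. The
interval is \emph{feasible} if some segmentation does so. A feasible interval need
not contain an optimal uniform price, as their running example shows.

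\begin{example}\label{ex:run}
Let the values be $1,2,3,6$, with masses $(36,20,18,26)$, and let $F=\{2,3\}$. The
only optimal uniform price is $6$, which earns $156$. Still, $F$ is feasible:
price $3$ is optimal for the segment $(36,0,18,18)$, and price $2$ is optimal for
the remaining segment $(0,20,0,8)$. The seller then earns $108+56=164$, and
consumer surplus is $86$.
\end{example}

\subsection{Overview of Results}

We give a new proof of the main theorem of \citet{MSX}.

\begin{theorem}[Informal; see Theorem~\ref{thm:main}]
For a feasible interval, the achievable pairs of consumer and producer surplus
form a right triangle. In particular, the seller can be held to the
uniform-pricing revenue while every buyer who can afford a price in $F$ is served.
The seller can also be held to that revenue while consumer surplus is at its
minimum.
\end{theorem}

\paragraph{Technical Contribution: Absorbing a Pool of Buyers.}
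The original proof builds each corner of the triangle from scratch, by extracting
equal-revenue segments according to a rule designed for that corner. It must then
show that each rule exhausts the market and is optimal. This takes an induction
over prices, an analysis of when to switch between rules, and a comparison between
the outputs of two constructions, in twenty lemmas and propositions altogether.

We start instead from a segmentation that already obeys the regulation. We keep
its most expensive segments, just enough of them to earn the uniform-pricing
revenue, and put all other buyers in a pool. By a counting argument, for any value
in the pool there is a kept segment in which that value is not an optimal price.
This segment can take in some buyers of that value, in exchange for its buyers of
the next lower value if it has any. Repeating the exchange empties the pool. No
new price is ever introduced, so the regulation holds automatically. Each exchange
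sends the higher value to the higher price, so consumer surplus never rises.

The whole proof consists of this lemma and three short propositions, and it
assumes no result from the literature. The lemma also recovers the formula of
\citet{MSX} for the minimum consumer surplus.

\subsection{Additional Related Work}

\paragraph{Price Regulation.}
The model and the theorem are due to \citet{MSX}, and theirs is the only earlier
proof we know. Our Proposition~\ref{prop:ps} is their Lemma~A.5, with the same
argument. Two steps of our exchange lemma also have precursors in their analysis.
Their Proposition~A.4 rules out leftover buyers by comparing revenues, and their
Lemma~A.18 perturbs two segments by swapping buyers of neighboring values. We
apply these ideas to an arbitrary segmentation, which removes the need for the
greedy constructions.

\paragraph{Price Discrimination.}
The decomposition into equal-revenue markets in Proposition~\ref{prop:cs} is that
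of \citet{BBM}. The description of segmentations by a linear program appears in
\citet{CDHW}. \citet{AGB} compare segmentations through elementary reallocations
of buyers, in order to optimize redistributive objectives. \citet{TV} rationalize
observed prices and quantities by enlarging segment demands greedily. They too
find room for this from the fact that segmented revenue is at least uniform
revenue. Their aggregate demand is prescribed at only one price, whereas ours is
prescribed at every price, which is why we must evict buyers as well as insert
them. Our chains of evictions are in the spirit of alternating paths in bipartite
matching \citep{MD}.

\subsection{Roadmap}
Section~\ref{sec:prelim} sets up the model. Section~\ref{sec:schemes} states the
theorem and the steps of its proof, and Appendix~\ref{app:proofs} proves them in
full. Appendix~\ref{app:value} derives the value of the minimum consumer surplus.

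\section{Preliminaries for the Passive Intermediary Model}\label{sec:prelim}

\subsection{Markets and Market Schemes}
Let $V=\{v_1,\dots,v_n\}$ be the set of values, with $0<v_1<\dots<v_n$. A
\emph{market} is a vector $\bx\in\mathbb{R}_{\ge0}^V$, where $x(v)$ is the mass of
buyers of value $v$. Its support is $\Supp(\bx)=\{v:x(v)>0\}$. The demand and the
revenue at a price $p\in V$ are
\[
G_{\bx}(p)=\sum_{v\ge p}x(v),\qquad R_{\bx}(p)=p\,G_{\bx}(p),
\]
and $\Opt(\bx)$ is the set of prices in $V$ that maximize $R_{\bx}$. We fix a
nonzero aggregate market $\bx^*$ throughout, and write $a^+=\max\{a,0\}$ and
$[k]=\{1,\dots,k\}$.

\begin{definition}[Market Scheme]
A \emph{market scheme} is a finite list $\Z=\{(\bx_q,p_q)\}_q$ of markets, called
segments, and prices $p_q\in V$, such that $\sum_q\bx_q=\bx^*$. Its consumer
surplus, producer surplus and social welfare are
\[
\CS(\Z)=\sum_q\sum_{v\in V}(v-p_q)^+x_q(v),\qquad
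\PS(\Z)=\sum_qR_{\bx_q}(p_q),\qquad
\SW(\Z)=\CS(\Z)+\PS(\Z).
\]
\end{definition}

A buyer is \emph{served} if her value is at least the price of her segment. Thus
$\SW(\Z)$ is the total value of the served buyers.

\subsection{Regulated Prices}
\begin{definition}[$F$-valid Market Scheme]
Let $F=\{v_\ell,v_{\ell+1},\dots,v_r\}$. A market scheme is \emph{$F$-valid} if
$p_q\in F\cap\Opt(\bx_q)$ for every $q$. We call $F$ \emph{feasible} if such a
scheme exists. A pair is \emph{achievable} if it equals $(\CS(\Z),\PS(\Z))$ for
some $F$-valid scheme $\Z$.
\end{definition}

\section{Market Schemes for the Passive Intermediary Model}\label{sec:schemes}

\subsection{Main Theorem and Overview}
For a feasible $F$, the three sides of the triangle are determined by
\[
\Wmax=\sum_{v\ge v_\ell}v\,x^*(v),\qquad
\Cmin=\min_{\Z\text{ is }F\text{-valid}}\CS(\Z),\qquad
\Runi=\max_{p\in V}R_{\bx^*}(p).
\]

\begin{theorem}[Main Theorem; \citealp{MSX}, Theorem 3.1]\label{thm:main}
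Let $F=\{v_\ell,\dots,v_r\}$ be feasible. A pair $(c,\pi)$ is achievable if and
only if
\[
c+\pi\le\Wmax,\qquad c\ge\Cmin,\qquad \pi\ge\Runi.
\]
\end{theorem}

The inequalities are easily seen to be necessary, and the achievable set is
convex. The task is therefore to achieve the three corners.

\subsection{Outline of Analysis}
The first two steps show that the welfare lost by any $F$-valid scheme can be
recovered and handed entirely to either side of the market. Both maximizing
corners then follow from the welfare-minimizing one.

\subsubsection{Producer-Surplus-Maximizing Market Scheme}
To favor the seller, we offer the good to unserved buyers at exactly their values.

\begin{proposition}\label{prop:ps}
If $(c,\pi)$ is achievable, then so is $(c,\Wmax-c)$.
\end{proposition}

\subsubsection{Consumer-Surplus-Maximizing Market Scheme}
To favor the buyers, we split each segment into equal-revenue pieces and price
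each piece as low as $F$ allows.

\begin{proposition}\label{prop:cs}
If $(c,\pi)$ is achievable, then so is $(\Wmax-\pi,\pi)$.
\end{proposition}

\subsubsection{Social-Welfare-Minimizing Market Scheme}
The remaining corner comes from the next lemma. We call segment $0$ the
\emph{pool}. Its price $p_0$ need not be optimal, and serves only to keep track of
consumer surplus.

\begin{lemma}[Absorption]\label{lem:absorb}
Let $\Z=\{(\bx_q,p_q)\}_{q=0}^k$ be a market scheme with $p_q\in\Opt(\bx_q)$ and
$p_q\ge p_0$ for all $q\in[k]$. Put $\pi_q=R_{\bx_q}(p_q)$, and suppose that
$\sum_{q=1}^k\pi_q\ge\Runi$. Then there is a market scheme
$\Z'=\{(\bx'_q,p_q)\}_{q=1}^k$ such that $\CS(\Z')\le\CS(\Z)$ and
\[
p_q\in\Opt(\bx'_q),\qquad R_{\bx'_q}(p_q)=\pi_q\qquad\text{for all }q\in[k].
\]
\end{lemma}

We apply the lemma to a scheme of minimum consumer surplus, using its cheapest
segments as the pool.

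\begin{proposition}\label{prop:sw}
If $F$ is feasible, then $(\Cmin,\Runi)$ is achievable.
\end{proposition}

Table~\ref{tab:run} runs the procedure on Example~\ref{ex:run}. The scheme given
there earns $8$ more than uniform pricing, so one seventh of its price-$2$ segment
goes to the pool. Three swaps later we reach the pair $(86,156)$.
Propositions~\ref{prop:ps} and~\ref{prop:cs} turn this into $(86,164)$ and
$(94,156)$. These are the three corners found by \citet{MSX}.

\begin{table}[htbp]
\centering
\caption{Absorbing the pool in Example~\ref{ex:run}. The two segments earn $108$
and $48$ throughout.}
\label{tab:run}
\small
\begin{tabular}{ccccl}
\toprule
Step & Segment at price $3$ & Segment at price $2$ & Pool & Next swap\\
\midrule
1 & $(36,0,18,18)$ & $(0,\frac{120}{7},0,\frac{48}{7})$
  & $(0,\frac{20}{7},0,\frac{8}{7})$ & value $6$ replaces value $2$ at price $2$\\[2pt]
2 & $(36,0,18,18)$ & $(0,16,0,8)$ & $(0,4,0,0)$
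  & value $2$ replaces value $1$ at price $3$\\
3 & $(32,4,18,18)$ & $(0,16,0,8)$ & $(4,0,0,0)$ & value $1$ is added at price $3$\\
\midrule
4 & $(36,4,18,18)$ & $(0,16,0,8)$ & $(0,0,0,0)$ & none; $\CS=86$, $\PS=156$\\
\bottomrule
\end{tabular}
\end{table}

\section{Conclusions}
The regulated surplus triangle follows from one fact: segments that earn the
uniform-pricing revenue have room for the entire market. Lemma~\ref{lem:absorb}
does not mention $F$, so Proposition~\ref{prop:sw} holds for every feasible set of
prices, contiguous or not. Contiguity is needed only to serve the unserved buyers
in Propositions~\ref{prop:ps} and~\ref{prop:cs}. Our transformations are finite
procedures, but they start from a scheme of minimum consumer surplus, which can be
found by linear programming. The longer analysis of \citet{MSX} has the separate
benefit of giving greedy rules that build the corners without this step.

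\begin{thebibliography}{9}

\bibitem[Augias et~al.(2024)Augias, Ghersengorin, and Barreto]{AGB}
V.~Augias, A.~Ghersengorin, and D.~M.~A. Barreto.
Redistribution through market segmentation. arXiv:2406.14174, 2024.

\bibitem[Bergemann et~al.(2015)Bergemann, Brooks, and Morris]{BBM}
D.~Bergemann, B.~Brooks, and S.~Morris.
The limits of price discrimination.
\emph{American Economic Review}, 105(3):921--957, 2015.

\bibitem[Cummings et~al.(2020)Cummings, Devanur, Huang, and Wang]{CDHW}
R.~Cummings, N.~R. Devanur, Z.~Huang, and X.~Wang.
Algorithmic price discrimination. In \emph{SODA}, 2020. arXiv:1912.05770.

\bibitem[Mendelsohn and Dulmage(1958)]{MD}
N.~S. Mendelsohn and A.~L. Dulmage.
Some generalizations of the problem of distinct representatives.
\emph{Canadian Journal of Mathematics}, 10:230--241, 1958.

\bibitem[Munagala et~al.(2024)Munagala, Shen, and Xu]{MSX}
K.~Munagala, Y.~Shen, and R.~Xu.
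The limits of interval-regulated price discrimination. arXiv:2406.06023, 2024.

\bibitem[Thereze and Vaidya(2026)]{TV}
J.~Thereze and U.~Vaidya.
Price discrimination and revealed consumer welfare. arXiv:2610.10172, 2026.

\end{thebibliography}

\appendix

\section{Proofs for the Passive Intermediary Model}\label{app:proofs}

\paragraph{Additional Preliminaries.}
We use three elementary facts.
\begin{enumerate}
\item[(F1)] \emph{Every optimal price of a nonzero market lies in its support.}
An optimal price has positive demand. If it were outside the support, raising it
to the next value in the support would earn more.

\item[(F2)] \emph{The achievable set is convex and compact.} The condition
$p\in\Opt(\bx)$ is a system of homogeneous linear inequalities in $\bx$. Hence
splitting a segment proportionally, or merging segments with the same price,
preserves validity and both surpluses. The $F$-valid schemes with one (possibly
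zero) segment per price in $F$ form a polytope, on which $\CS$ and $\PS$ are
linear. In particular, $\Cmin$ is attained.

\item[(F3)] \emph{Every $F$-valid scheme has $\PS\ge\Runi$ and $\SW\le\Wmax$.}
For $p^*\in\Opt(\bx^*)$ we have
$\sum_qR_{\bx_q}(p_q)\ge\sum_qR_{\bx_q}(p^*)=\Runi$. No buyer of value below
$v_\ell$ is served, so $\SW\le\Wmax$, with equality if all other buyers are served.
\end{enumerate}

\subsection{Producer-Surplus-Maximizing Market Scheme}

\begin{proof}[Proof of Proposition~\ref{prop:ps}]
Take an $F$-valid scheme achieving $(c,\pi)$. For each segment $(\bx,p)$ and each
value $v$ with $v_\ell\le v<p$, move the buyers of value $v$ to a new segment
priced at $v$. This price is optimal there, and it lies in $F$ by contiguity. In
the old segment, revenue is unchanged at $p$ and does not increase at any price,
so $p$ stays optimal. The moved buyers have zero surplus before and after, so
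$\CS=c$. All buyers of value at least $v_\ell$ are now served, so $\PS=\Wmax-c$.
\end{proof}

\subsection{Consumer-Surplus-Maximizing Market Scheme}

\begin{proof}[Proof of Proposition~\ref{prop:cs}]
Take an $F$-valid scheme achieving $(c,\pi)$, and a nonzero segment $(\bx,p)$ with
support $D=\{d_1<\dots<d_m\}$. By (F1), $p\in D$. Let $\be$ be the market on $D$
with $e(d_j)=1/d_j-1/d_{j+1}$, where $1/d_{m+1}=0$. Every price in $D$ earns $1$
on $\be$, and so is optimal for $\be$ by (F1). Subtract from $\bx$ the largest
multiple of $\be$ that leaves it nonnegative. This shrinks the support and lowers
the revenues of all prices in $D$ equally, so by (F1) the price $p$ is still
optimal for the remainder. Repeating, we write $\bx$ as a finite sum of pieces,
each of which has $p$ in its support and has every price in its support optimal.

Price each piece at the least value in its support that is at least $v_\ell$. This
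price lies in $[v_\ell,p]$ and hence in $F$. It is optimal, it earns the same
revenue as $p$, and it serves all buyers of value at least $v_\ell$ in the piece.
Doing this for every segment gives an $F$-valid scheme with $\PS=\pi$ and
$\SW=\Wmax$.
\end{proof}

\subsection{Social-Welfare-Minimizing Market Scheme}

\begin{proof}[Proof of Lemma~\ref{lem:absorb}]
We repeat the following swap while the pool $\bx_0$ is nonzero. Throughout, we
maintain that each $p_q$ with $q\in[k]$ is optimal for $\bx_q$ and earns $\pi_q$.

\emph{The swap.} Let $v=\max\Supp(\bx_0)$. Since $R_{\bx_0}(v)>0$,
\[
\sum_{q=1}^kR_{\bx_q}(v)\;<\;R_{\bx^*}(v)\;\le\;\Runi\;\le\;\sum_{q=1}^k\pi_q ,
\]
so some $q\in[k]$ has $R_{\bx_q}(v)<\pi_q$. Let $u$ be the largest value below $v$
in $\Supp(\bx_q)$. If there is none, put $u=0$ and $x_q(0)=\infty$. The dummy
buyers of value $0$ affect no revenue or surplus, and we discard them when they
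reach the pool. Let
\[
\varepsilon=\min\Big\{x_0(v),\ x_q(u),\ \frac{\pi_q-R_{\bx_q}(v)}{v}\Big\}>0 .
\]
Move mass $\varepsilon$ of value $v$ from the pool to $\bx_q$, and mass
$\varepsilon$ of value $u$ from $\bx_q$ to the pool.

\emph{Prices and revenues are preserved.} The swap raises $G_{\bx_q}$ by
$\varepsilon$ at prices in $(u,v]$ and leaves it unchanged elsewhere. Both before
and after the swap, $\bx_q$ has no values strictly between $u$ and $v$, so
\begin{equation}\label{eq:flat}
R_{\bx_q}(w)\le R_{\bx_q}(v)\qquad\text{for all prices }w\in(u,v].
\end{equation}
Before the swap, the right side is less than $\pi_q$. Hence $p_q\notin(u,v]$, and
$p_q$ continues to earn $\pi_q$. After the swap, the right side is at most $\pi_q$
by the choice of $\varepsilon$. Hence $p_q$ remains optimal.

\emph{Consumer surplus does not rise.} The function $h(p)=(v-p)^+-(u-p)^+$ is the
length of $[u,v]\cap[p,\infty)$, so it is nonincreasing. The swap changes consumer
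surplus, including that of the pool, by $\varepsilon\,(h(p_q)-h(p_0))$. This is at
most $0$ because $p_q\ge p_0$.

\emph{The pool empties.} Since $u<v$, the largest value in the pool never
increases. While it equals $v$, the segments $\bx_1,\dots,\bx_k$ receive only
buyers of value $v$. Each swap during this time exhausts $v$ in the pool, or
deletes a lower value from the support of a segment, or makes $v$ optimal in a
segment, which is then not chosen again for this $v$. So there are at most $kn+1$
swaps for each $v$. When the pool is empty, segments $1,\dots,k$ form $\Z'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sw}]
Take an $F$-valid scheme with consumer surplus $\Cmin$, and order its segments so
that $p_1\ge p_2\ge\cdots$. By (F3) they earn at least $\Runi>0$. After splitting
one segment proportionally if necessary, the first $k\ge1$ segments earn exactly
$\Runi$. Merge the others into a (possibly zero) pool with price $p_0=p_k$. No
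buyer's price has fallen, so consumer surplus is at most $\Cmin$.
Lemma~\ref{lem:absorb} now gives an $F$-valid scheme with $\PS=\Runi$ and
$\CS\le\Cmin$. Equality holds by the definition of $\Cmin$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
The three inequalities are necessary by (F3) and the definition of $\Cmin$. By
Proposition~\ref{prop:sw}, the pair $(\Cmin,\Runi)$ is achievable. Applying
Propositions~\ref{prop:ps} and~\ref{prop:cs} to it shows that
$(\Cmin,\Wmax-\Cmin)$ and $(\Wmax-\Runi,\Runi)$ are achievable. These are the
vertices of the (possibly degenerate) triangle defined by the inequalities, so by
(F2) the whole triangle is achievable.
\end{proof}

\section{The Value of the Minimum Consumer Surplus}\label{app:value}

Theorem~A.13 of \citet{MSX} supplements the main theorem with a formula for
$\Cmin$. Our proof did not need it, but it too follows from
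Lemma~\ref{lem:absorb}. For a feasible $F$, let $i_0\in\{\ell,\dots,r\}$ be the
largest index such that $\{v_{i_0},\dots,v_r\}$ is feasible. Let $\eta_0$ be the
least mass of buyers of value $v_{i_0}$ served by a $\{v_{i_0},\dots,v_r\}$-valid
scheme. This minimum is attained on the polytope in (F2).

\begin{proposition}
Let $M=\eta_0v_{i_0}+\sum_{j>i_0}v_j\,x^*(v_j)$. Then $\Cmin=M-\Runi$.
\end{proposition}

\begin{proof}
A scheme attaining $\eta_0$ is $F$-valid and has welfare at most $M$. Hence
$\Cmin+\Runi\le M$.

For the reverse inequality, among the $F$-valid schemes achieving $(\Cmin,\Runi)$,
choose one that maximizes $\Psi=\sum_qp_qR_{\bx_q}(p_q)$. One exists by
Proposition~\ref{prop:sw}, since $\Psi$ is unaffected by merging segments of equal
price and is linear on the polytope in (F2). Delete the zero segments and let
$v_i$ be the lowest remaining price, so that $i\le i_0$.

We claim that every buyer of value $v>v_i$ is served. If not, move a small mass
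$\delta>0$ of unserved buyers of value $v$ to a new segment priced at $v$. As in
the proof of Proposition~\ref{prop:ps}, this preserves validity and consumer
surplus, and it adds revenue $\delta v$. From a segment priced at $v_i$, split off
a proportional part earning $\delta v$, and make it the pool with $p_0=v_i$.
Lemma~\ref{lem:absorb} gives an $F$-valid scheme with $\PS=\Runi$ and
$\CS\le\Cmin$, so it again achieves $(\Cmin,\Runi)$. But its value of $\Psi$ is
larger by $\delta v(v-v_i)>0$, a contradiction.

Therefore $\Cmin+\Runi=s\,v_i+\sum_{j>i}v_j\,x^*(v_j)$, where $s$ is the mass of
served buyers of value $v_i$. If $i=i_0$, this is at least $M$ because
$s\ge\eta_0$. If $i<i_0$, it is at least $M$ because $x^*(v_{i_0})\ge\eta_0$.
\end{proof}

\end{document}
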